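\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Cubic law for heat conduction in a dilute chain of stiff colliding particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a chain of equal particles with repulsive potential $(1-r)^\alpha$, triple collisions make the heat conduction coefficient saturate. Gendelman and Savin estimated the saturation value as $f(\alpha)T^{1/2-1/\alpha}/p$, where $T$ is the temperature and $p$ the density. Their theory left $f$ undetermined, and their simulations suggested $f\approx1.12\alpha^{3.6}$. We determine $f$ from the linearized Boltzmann equation with the exact three-particle dynamics, and prove two results for this equation. First, the collision operator has a spectral gap for every $\alpha\ge2$, so $f$ is finite and the heat flux correlation decays exponentially. Second, $f(\alpha)/\alpha^3$ tends to a finite positive constant as $\alpha\to\infty$. The true exponent is therefore three. The constant is given by a variational formula with an explicit kernel, obtained from scattering in the three-particle Toda chain. The same constant governs inverse-power repulsion.
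\end{abstract}
\maketitle

Heat transport in one-dimensional chains with conserved momentum depends strongly on the scale of observation. Nonlinear fluctuating hydrodynamics predicts that the heat conduction coefficient (HCC) of a generic chain eventually grows as the cube root of its length \cite{vB,Spohn}. Simulations of dissociating and purely repulsive chains show instead a long plateau \cite{SK,GS14}. Such plateaus are now attributed to a nearby integrable model, whose quasiparticles acquire a large but finite mean free path \cite{Chen,ZW,LLP,Fu}. These scaling theories explain the existence of the plateau. To find its height, one has to solve a collision problem.

For identical particles on a line, this problem involves at least three bodies. Gases with a prescribed random rule for triple collisions were studied in \cite{Ma,Miron}. Transport coefficients of weakly nonintegrable quantum gases were related to collision operators in \cite{MR,LP}. For classical particles with inverse-power and Lennard-Jones forces, Eltohfa {\it et al.} \cite{Elt} sampled the three-body kernel by Monte Carlo methods. They found that the resulting Boltzmann equation agrees with molecular dynamics at low density.

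Gendelman and Savin \cite{GS16} considered rods of unit mass and length, whose neighbors repel with energy $(1-r)^\alpha$ at distances $r<1$. A mean free path estimate led them to the saturation value
\begin{equation}
\kappa=f(\alpha)\,T^{1/2-1/\alpha}/p .
\label{law}
\end{equation}
This estimate treats every triple contact as a scattering event, and it does not determine $f$. Simulations for $2\le\alpha\le6$ were fitted by $f\approx1.12\alpha^{3.6}$. To our knowledge, $f$ has not been derived since.

The present paper derives $f$ and its exact growth law. The mechanism is as follows. On the scale of the braking distance, a steep power is close to the exponential Toda potential. For Lennard-Jones type potentials this was pointed out by Benettin, Orsatti and Ponno \cite{BOP}. Triple collisions in the Toda chain do not change the set of velocities. So stiffness reduces the effective range by a factor $\alpha$, and it also reduces the velocity change by a factor $\alpha$. The relaxation rate is quadratic in this change, which suggests the law $\alpha^3$. We prove this law and identify its coefficient.

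We make one physical assumption, the usual one of kinetic theory: at low density, particles entering a triple collision are uncorrelated. Everything that follows from the resulting Boltzmann equation is proved below. The results concern the plateau, and make no claim of convergence in the thermodynamic limit.

Let $X_n$ be the rod centers and $q_n=X_n-n$. Neighbors with overlap $x=q_n-q_{n+1}$ have potential energy and force
\[
V(x)=x_+^\alpha,\qquad F(x)=\alpha x_+^{\alpha-1},\qquad x_+=\max(x,0),\qquad \alpha\ge2 .
\]
The mean spacing of the points $q_n$ is $g=(1-p)/p$. We measure lengths in units of $T^{1/\alpha}$ and velocities in units of $T^{1/2}$. This gives a gas at unit temperature with density $\varepsilon=T^{1/\alpha}/g$. Let $\tilde\kappa$ be its HCC. The change of coordinates preserves the heat flux and the temperature drop per particle, so $\kappa=T^{1/2}\tilde\kappa/(pg)$. Thus (\ref{law}) holds with $f=\varepsilon\tilde\kappa$. The dilute regime is $\varepsilon\ll1$.

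A pair collision only exchanges velocities. For three particles with overlaps $x=q_1-q_2$ and $y=q_2-q_3$ we have
\[
\ddot q_1=-F(x),\qquad \ddot q_2=F(x)-F(y),\qquad \ddot q_3=F(y).
\]
The outer velocities are monotone and bounded. Hence the forces are integrable in time, and all three velocities have limits as $t\to\pm\infty$. These limits are distinct except on a set of measure zero. We write the incoming velocities $v_1>v_2>v_3$ as
\begin{equation}
v_k=u+\sqrt{2/3}\,\rho\cos[\theta-2\pi(k-1)/3],\qquad 0<\theta<\pi/3 .
\label{polar}
\end{equation}
Conservation of momentum and energy fixes $u$ and $\rho$. The outgoing velocities $v'_k$, also listed in decreasing order, are therefore described by one angle $\theta'$.

To find it, consider the expression that is a cubic integral in the Toda chain \cite{Henon},
\[
I=\dot q_1\dot q_2\dot q_3-\dot q_3V(x)-\dot q_1V(y).
\]
Differentiation gives $\dot I=F(x)V(y)-V(x)F(y)$. Since $V(x)=xF(x)/\alpha$, the total change of $I$ is exactly
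\begin{equation}
\Delta I=\frac1\alpha\int_{-\infty}^{\infty}F(x)F(y)\,(y-x)\,dt
=\frac{\rho^3}{3\sqrt6}\,(\cos3\theta'-\cos3\theta).
\label{dI}
\end{equation}

We define the impact parameter by $b=\dot xy-\dot yx$ on the incoming asymptote. By the Liouville theorem,
\begin{equation}
dx\,dy\,d^3\dot q=dt\,db\,d^3v .
\label{liou}
\end{equation}
Let $M$ be the standard Gaussian density, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(M)$. Put $d\mu=M(v_1)M(v_2)M(v_3)\,d^3v$ on the domain $v_1>v_2>v_3$. The number of encounters per unit length and time is $\varepsilon^3d\mu\,db$.

For a velocity distribution $\varepsilon M(1+\varphi)$, set $\Phi=\sum_k\varphi(v_k)$. The linearized collision term is $-\varepsilon^2L\varphi$. By time reversal, $L$ is symmetric, with quadratic form
\begin{equation}
{\cal E}_\alpha[\varphi]=\langle\varphi,L\varphi\rangle=\frac12\int d\mu\int db\,(\Delta\Phi)^2 .
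\label{form}
\end{equation}
This form is closed by Fatou's lemma, and the estimates below show that it is finite on polynomials.

A temperature gradient at constant pressure produces the source $\chi(v)=(v^3-3v)/2$, which is also the heat flux per particle. The Chapman--Enskog solution \cite{CC} gives $\tilde\kappa=\varepsilon^{-1}\langle\chi,L^{-1}\chi\rangle$. Hence
\begin{equation}
f(\alpha)=\langle\chi,L^{-1}\chi\rangle=\sup_\varphi\big\{2\langle\chi,\varphi\rangle-{\cal E}_\alpha[\varphi]\big\}.
\label{f}
\end{equation}
The corresponding heat flux autocorrelation is $C(t)=\langle\chi,e^{-\varepsilon^2Lt}\chi\rangle$. Our results are the following.

(I) {\it For every $\alpha\ge2$ there is $\gamma_\alpha>0$ such that ${\cal E}_\alpha[\varphi]\ge\gamma_\alpha\|\varphi\|^2$ for all $\varphi$ orthogonal to $1,v,v^2$. Consequently $C(t)\le\frac32e^{-\gamma_\alpha\varepsilon^2t}$ and $f(\alpha)<\infty$. Moreover,}
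\begin{equation}
f(\alpha)\ge\frac{\alpha\,2^{-1/\alpha}\,\Gamma(3+2/\alpha)}
{\Gamma(9/2+1/\alpha)\,[\Gamma(1+2/\alpha)-\Gamma(1+1/\alpha)^2]} .
\label{lower}
\end{equation}

(II) {\it The limit}
\begin{equation}
\lim_{\alpha\to\infty}f(\alpha)/\alpha^3=B
\label{cubic}
\end{equation}
{\it exists, and $0<B<\infty$. Its value is given by Eqs.~(\ref{G}), (\ref{Einf}) and (\ref{B}) below.}

In the proofs, $A$ and $c$ denote positive constants that may change from line to line. We use two symmetries. Spatial reflection sends $v$ to $-v$ and $\theta$ to $\pi/3-\theta$. Homogeneity of $V$ means that $\theta'$ depends only on $\theta$ and $b/\rho^{1+2/\alpha}$. So it suffices to solve the scattering problem at $\rho=\sqrt2$, where the internal energy $E=\rho^2/2$ equals one. Regarding $\Phi$ as a function of $\theta$ at given $u,\rho$, we obtain
\begin{equation}
{\cal E}_\alpha[\varphi]=c_0\int du\,d\rho\;e^{-(3u^2+\rho^2)/2}\rho\,(\rho/\sqrt2)^{1+2/\alpha}D(\Phi),\qquad
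D(\Phi)=\int d\theta\,db\,[\Phi(\theta')-\Phi(\theta)]^2 .
\label{D}
\end{equation}
Here $c_0=\sqrt3/[2(2\pi)^{3/2}]$, and $\theta'(\theta,b)$ is computed at $E=1$.

We begin with the bound (\ref{lower}). One has $\|\chi\|^2=3/2$ and $\Delta\sum_k\chi(v_k)=\frac32\Delta I$. Taking $\varphi$ proportional to $\chi$ in (\ref{f}) gives
\begin{equation}
f(\alpha)\ge2\Big/\int d\mu\,db\,(\Delta I)^2 .
\label{first}
\end{equation}
The energy constraint $V(x)+V(y)\le E$ implies
\[
F(x)F(y)\le\frac\alpha2(E/2)^{1-1/\alpha}[F(x)+F(y)].
\]
The time integral of $F(x)+F(y)$ is the change of $\dot q_3-\dot q_1$, which is at most $4\sqrt E$. The Cauchy--Schwarz inequality in (\ref{dI}) then yields
\[
(\Delta I)^2\le\alpha^{-1}2^{1/\alpha}E^{3/2-1/\alpha}\int F(x)F(y)(y-x)^2dt .
\]
By (\ref{liou}), integration over $d\mu\,db$ turns the right side into a Gibbs integral. The factor $F(x)F(y)\,dx\,dy$ equals $dV(x)\,dV(y)$. So $V(x)$, $V(y)$ and the internal kinetic energy become three independent exponential variables with sum $E$. The function $(y-x)^2$ is homogeneous in them, of degree $2/\alpha$. Its mean is $2[\Gamma(1+2/\alpha)-\Gamma(1+1/\alpha)^2]$. The extra power of $E$ multiplies this mean by $\Gamma(9/2+1/\alpha)/\Gamma(3+2/\alpha)$. Substitution in (\ref{first}) proves (\ref{lower}).

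To obtain the spectral gap, we first show that every incoming angle can be scattered. By reflection, it suffices to take $\theta\in[0,\pi/6]$, including the endpoints. Consider trajectories on which particles 1 and 2 touch first, and let $s=-y>0$ at that moment. Then $b=-(v_1-v_2)s$. There is a value $s_*>0$ for which $y$ reaches zero exactly when the first contact ends.

The trajectory with $s=s_*$ has no triple contact. Indeed, during its second contact $x+y/2$ changes linearly from zero, with slope $v_2-(v_1+v_3)/2\le0$. Thus $x<0$ while $y>0$. After that contact, particle 3 is the fastest and leaves. So $\Delta I=0$ at $s=s_*$. Now take $s$ slightly smaller.

Suppose $0<\theta\le\pi/6$. A short triple contact appears at the end of the first pair contact. If $\theta=\pi/6$, another may appear at the end of the second. During each of them, one overlap grows from zero and the other falls to zero, with nearly constant speeds. These speeds are $|\dot y|\approx v_1-v_3$ and $|\dot x|\approx v_1-v_2$ or $v_2-v_3$, so $|\dot y|>|\dot x|$. A triple contact of short duration $t_0$ contributes to (\ref{dI}) the amount
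\[
\alpha|\dot x\dot y|^{\alpha-1}\big(|\dot y|-|\dot x|+o(1)\big)\,t_0^{2\alpha}\int_0^1z^\alpha(1-z)^{\alpha-1}dz>0 .
\]
Hence $\Delta I>0$.

Suppose $\theta=0$, so that $v_2=v_3$. During the first triple contact $\dot x<0$, and
\[
\frac{d}{dt}\big[\dot x^2/2+2V(x)\big]=\dot xF(y)<0 .
\]
At each value of $x$, the speed $|\dot x|$ is therefore smaller than in an isolated pair collision. The impulse $\int F(x)\,dx/|\dot x|$ received by particle 1 is larger, so its velocity drops below $v_2=v_3$. This velocity never increases. The outgoing set thus differs from the incoming one, and $\Delta I\ne0$.

The function $\Delta I(\theta,s)$ is locally Lipschitz, also at $\theta=0$. To see this, note that the force is locally Lipschitz. After a finite time one outer particle has left for good, also on nearby trajectories, so the integral (\ref{dI}) extends over a finite time. We use the following elementary fact. If a function $z(s)$ has Lipschitz constant $\Lambda$ and its range contains an interval $Z$, then
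\begin{equation}
\int H(z(s))\,ds\ge\Lambda^{-1}\int_ZH(z)\,dz\qquad\mbox{for all }H\ge0 .
\label{area}
\end{equation}
Since $\Delta I$ is not constant in $s$, every point of $[0,\pi/3]$ has a neighborhood $J$ whose outgoing angles all cover one fixed interior interval $J'$. Applying (\ref{area}) to the outgoing value of $I$ gives
\[
D(\Phi)\ge c\int_J\!\int_{J'}[\Phi(\theta)-\Phi(\theta')]^2d\theta'd\theta .
\]
By the triangle inequality, the same bound holds with $J'$ replaced by $J$. Finitely many overlapping neighborhoods cover $[0,\pi/3]$. Therefore
\begin{equation}
D(\Phi)\ge c\,\Pi(\Phi-\Pi\Phi)^2,
\label{poinc}
\end{equation}
where $\Pi$ denotes averaging over $\theta$.

This reduces the problem to a model with uniformly random outgoing angle, of the kind considered by Ma \cite{Ma}. It is diagonalized by Hermite polynomials. Let an overbar denote the Gaussian average over three velocities. Since $\Phi$ is symmetric, $\Pi$ may be taken over the whole circle. The covariance of $v_1$ with its image under rotation by $\vartheta$ is $(1+2\cos\vartheta)/3$. If $\varphi$ has zero mean and normalized Hermite coefficients $\varphi_n$, it follows that
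\[
\overline{(\Phi-\Pi\Phi)^2}=3\sum_{n\ge1}(1-3h_n)\varphi_n^2,\qquad
h_n=\int_0^{2\pi}\Big(\frac{1+2\cos\vartheta}3\Big)^n\frac{d\vartheta}{2\pi}.
\]
Here $h_3=7/27$, and $h_n\le h_4=19/81$ for $n\ge4$. So the sum is at least $\frac23\|\varphi\|^2$ when $\varphi\perp1,v,v^2$.

At fixed $v_1$, the probability that $\rho<\rho_0$ is at most $A\rho_0^2$. This region therefore contributes at most $9A\rho_0^2\|\varphi\|^2$. We choose $\rho_0$ so that this is less than $\frac13\|\varphi\|^2$. In the remaining region, the factor $\rho^{1+2/\alpha}$ in (\ref{D}) is bounded below. Together with (\ref{poinc}), this completes the proof of (I).

We turn to the stiff limit. From now on, $A$ and $c$ are independent of $\alpha$. At $E=1$, substitute
\[
x=1+\xi/\alpha,\qquad y=1+\eta/\alpha,\qquad t=\tau/\alpha .
\]
The velocities are unchanged, $\xi,\eta\le0$, and the potential becomes $V_\alpha(\xi)=(1+\xi/\alpha)_+^\alpha$. We keep the letter $b$ for the impact parameter in the new coordinates, so the old element $db$ becomes $db/\alpha$. Equations (\ref{dI}) and (\ref{D}) take the form
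\begin{equation}
G_\alpha\equiv\alpha\Delta I=\int V'_\alpha(\xi)V'_\alpha(\eta)(\eta-\xi)\,d\tau,\qquad
\alpha^3D(\Phi)=\int d\theta\,db\,(\alpha\Delta\Phi)^2 .
\label{Ga}
\end{equation}

The limiting potential is $e^\xi$, and the limiting motion is that of the open Toda chain, solved by Moser \cite{Moser}. Put $m_1=v_2-v_3$, $m_2=v_1-v_3$, $m_3=v_1-v_2$, and $m=m_1m_2m_3$. With $\zeta_1=\zeta_3=0$ and $\zeta_2=\zeta$, define
\[
S_\pm=\sum_{k=1}^3m_k\exp\{\pm[\zeta_k-(v_k-u)\tau]\},\qquad
e^\xi=me^{\zeta}\frac{S_-}{S_+^2},\qquad e^\eta=me^{-\zeta}\frac{S_+}{S_-^2}.
\]
Direct differentiation gives $(\ln S_+)''=e^\xi$ and $(\ln S_-)''=e^\eta$. Hence the equations of motion $\xi''=e^\eta-2e^\xi$ and $\eta''=e^\xi-2e^\eta$ hold. The asymptote at $\tau\to-\infty$ shows that $b=-(v_1-v_3)\zeta$, up to a smooth function of the velocities. The limit of the integral in (\ref{Ga}) is therefore
\begin{equation}
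G=m^2\int_{-\infty}^\infty\frac{3\ln(S_+/S_-)-2\zeta}{S_+S_-}\,d\tau .
\label{G}
\end{equation}
This expression is odd in $\zeta$, analytic in $\theta\in(0,\pi/3)$, and proportional to $\rho^3$. It does not vanish identically. At $\theta=\pi/6$ and $\rho=\sqrt2$ we have $S_\pm=2(\cosh\tau+e^{\pm\zeta})$, so
\begin{equation}
\partial_\zeta G\big|_{\zeta=0}=\int\Big[\frac6{(1+\cosh\tau)^3}-\frac2{(1+\cosh\tau)^2}\Big]d\tau=\frac85-\frac43=\frac4{15}.
\label{slope}
\end{equation}

We need two kinds of convergence. The first is that, on compact sets of $(\theta,b)$, the functions $G_\alpha$ converge uniformly to $G$ and are uniformly Lipschitz in $b$. For $\alpha\ge4$ and $\xi\le0$, the functions $V_\alpha,V'_\alpha,V''_\alpha$ are bounded by $e^{\xi/2}$ and converge uniformly to $e^\xi$. On the incoming tail, the trajectory solves a Volterra equation with an exponentially small kernel. It therefore converges together with its $b$ derivative, and this convergence extends to any finite time.

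At a sufficiently late time, both Toda overlaps are large and negative and decrease at nonzero speeds. The same then holds for large $\alpha$. The remaining impulse is too small to halve these speeds, so the forces decay exponentially, uniformly in $\alpha$. The $b$ derivative of the trajectory grows at most linearly on this tail. Thus the integral (\ref{Ga}) and its $b$ derivative have uniformly small tails, which proves the first claim. The same argument gives $G_\alpha\to G$ when the trajectory is specified by its phase point at $\tau=0$.

The second kind of convergence is
\begin{equation}
G_\alpha\to G\quad\mbox{in }L^2(d\theta\,db).
\label{L2}
\end{equation}
The integrand of (\ref{Ga}) is bounded in absolute value by
\[
A\sqrt{V'_\alpha(\xi)V'_\alpha(\eta)}\le Ae^{(\xi+\eta)/4}.
\]
The time integrals of both forces are bounded, so $|G_\alpha|\le A$. Let $\vartheta$ be the direction of the instantaneous velocity in the center-of-mass plane. Equation (\ref{liou}) on the energy shell gives
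\[
\int G_\alpha^2\,d\theta\,db=\int_{V_\alpha(\xi)+V_\alpha(\eta)<1}V'_\alpha(\xi)V'_\alpha(\eta)(\eta-\xi)\,G_\alpha\,d\xi\,d\eta\,d\vartheta .
\]
By dominated convergence this tends to $\int G^2d\theta\,db$. Pointwise convergence and convergence of the norms imply (\ref{L2}).

We can now identify the limiting form. The velocities are the roots of a cubic in which only the constant term $-I$ changes. Hence $dv_k/dI=1/\prod_{l\ne k}(v_k-v_l)$, and
\begin{equation}
\frac{d\Phi}{dI}=\varphi'[v_1,v_2,v_3]\equiv\sum_k\frac{\varphi'(v_k)}{\prod_{l\ne k}(v_k-v_l)} .
\label{div}
\end{equation}
This divided difference equals $\varphi'''/2$ at some point between $v_3$ and $v_1$. Let ${\cal T}$ be the class of $C^3$ functions with $|\varphi'''(v)|\le Ae^{\beta v^2}$ for some $\beta<1/4$. Define
\begin{equation}
{\cal E}_\infty[\varphi]=\frac12\int d\mu\,(v_1-v_3)\,\varphi'[v_1,v_2,v_3]^2\int G^2d\zeta ,
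\label{Einf}
\end{equation}
\begin{equation}
B=\sup_{\varphi\in{\cal T}}\big\{2\langle\chi,\varphi\rangle-{\cal E}_\infty[\varphi]\big\}.
\label{B}
\end{equation}
The form (\ref{Einf}) describes diffusion in velocity space, as in Landau's theory of grazing collisions.

By (\ref{div}), $\alpha\Delta\Phi$ equals $(\rho/\sqrt2)^3G_\alpha$ times an average of the divided difference. For $\varphi\in{\cal T}$, this average is bounded by $Ae^{\beta(3u^2+\rho^2)}$ and converges pointwise. Equation (\ref{L2}) and dominated convergence give $\alpha^3{\cal E}_\alpha[\varphi]\to{\cal E}_\infty[\varphi]<\infty$. Using the trial functions $\alpha^3\varphi$ in (\ref{f}), we find
\begin{equation}
\liminf_{\alpha\to\infty}f(\alpha)/\alpha^3\ge B>0 .
\label{liminf}
\end{equation}
Positivity follows by taking a small multiple of $\chi$ in (\ref{B}).

The opposite inequality is harder, because we must exclude trial functions that relax more slowly than $\alpha^{-3}$. The estimate (\ref{poinc}) is not uniform in $\alpha$, and we need a substitute. Put
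\[
\|\varphi\|_\sigma^2=\int\varphi^2e^{-(1+\sigma)v^2/2}dv .
\]
We claim that, for each $\sigma\in(0,1)$ and all sufficiently large $\alpha$,
\begin{equation}
\min_{\deg P\le2}\|\varphi-P\|_\sigma^2\le A_\sigma\,\alpha^3{\cal E}_\alpha[\varphi],
\label{coer}
\end{equation}
where $P$ is a polynomial. The proof has three steps.

In the first step we combine many small deflections into a finite one. By (\ref{slope}) and analyticity, there are arbitrarily small angles $\theta_0$ at which $G$ takes both signs as $b$ varies. Near such an angle, $\alpha(\theta'-\theta)$ converges uniformly to $G/(dI/d\theta)$ and is uniformly Lipschitz in $b$. It therefore covers a fixed interval $[-z_0,z_0]$ for all $\theta$ in a small interval $J\ni\theta_0$. By (\ref{area}),
\[
\alpha^3D(\Phi)\ge c\,\alpha^2\int_Jd\theta\int_{-z_0}^{z_0}dz\,[\Phi(\theta+z/\alpha)-\Phi(\theta)]^2 .
\]
Divide the displacement between two points of $J$ into $n=\lceil\alpha|J|/z_0\rceil$ equal steps. The Cauchy--Schwarz inequality costs a factor $n^2$. The change of variable from displacement to $z$ costs a factor $n/\alpha$. Since $n\le A\alpha$, we obtain $K_+[\varphi]\le A\alpha^3{\cal E}_\alpha[\varphi]$, where
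\[
K_+[\varphi]=\int du\,d\rho\;e^{-(3u^2+\rho^2)/2}\min(\rho,\rho^3)\int_J\!\int_J[\Phi(\theta)-\Phi(\theta')]^2d\theta\,d\theta' .
\]
By reflection, the same bound holds for $K[\varphi]=K_+[\varphi]+K_+[\varphi(-\,\cdot)]$. This form does not depend on $\alpha$, and it remains to prove (\ref{coer}) with $K$ on the right.

In the second step we control large velocities. Choose intervals $J_1,J_2\subset J$, with $J_2$ to the right of $J_1$ and separated from it. For $\theta\in J_1$ and $\theta'\in J_2$, write
\begin{equation}
\varphi(v_1)=[\Phi(\theta)-\Phi(\theta')]+\varphi(v'_1)+\varphi(v'_2)+\varphi(v'_3)-\varphi(v_2)-\varphi(v_3).
\label{id}
\end{equation}
Put $v_1=v\ge1$ and $\sqrt{2/3}\,\rho=kv$, so that $du\,d\rho=\sqrt{3/2}\,v\,dv\,dk$. All six velocities are then proportional to $v$. At $\theta=\theta'=0$, the last four arguments in (\ref{id}) equal $(1-3k/2)v$.

Fix an interval of $k$ slightly below $2/3$, and take $J$ close enough to zero. Then these four arguments lie between $\delta v$ and $\sqrt\sigma\,v/2$, while $\delta v\le v_1'\le(1-\delta)v$, for some $\delta\in(0,1/2)$. In particular, the Gaussian weight in $K$ is at least $e^{-(1+\sigma/2)v^2/2}$.

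Let $N(R)$ be the unweighted $L^2$ norm of $\varphi$ on $[-R,R]$. Take the norm of (\ref{id}) on $[1,R]$ and average over $k,\theta,\theta'$. Treating negative $v$ by reflection, we get
\[
N(R)\le N(1)+A\,N((1-\delta)R)+A\,e^{(1+\sigma/2)R^2/4}K[\varphi]^{1/2},\qquad R\ge1 .
\]
After $O(1+\ln R)$ iterations, the argument of $N$ falls below one. The accumulated factor is at most a constant times a fixed power of $R$. The weight in $\|\cdot\|_\sigma$ absorbs both this power and the exponential, so
\begin{equation}
\|\varphi\|_\sigma\le A\big(N(1)+K[\varphi]^{1/2}\big).
\label{tail}
\end{equation}

In the third step we control $N(1)$. For $v_1\in[-1,1]$, average (\ref{id}) over $\rho\in[1,2]$, $\theta\in J_1$ and $\theta'\in J_2$. Each of the five other arguments equals $v_1$ minus $\rho$ times a number bounded away from zero. The five terms therefore become a convolution $W\varphi$ with a bounded, compactly supported kernel. The operator $W$ is compact from the weighted space to $L^2[-1,1]$. Equation (\ref{tail}) now gives
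\begin{equation}
\|\varphi\|_\sigma\le A\big(\|W\varphi\|_{L^2[-1,1]}+K[\varphi]^{1/2}\big).
\label{peetre}
\end{equation}

The form $K$ vanishes only on polynomials of degree at most two. Indeed, the condition $K=0$ is preserved by translations, and hence by mollification. For smooth $\varphi$ it makes (\ref{div}) vanish for all $u,\rho$, and the limit $\rho\to0$ gives $\varphi'''=0$.

We finish by the standard compactness argument known as Peetre's lemma. Suppose that the desired bound fails. Then there are $\varphi_n$ with $\|\varphi_n\|_\sigma=1$ and $K[\varphi_n]\to0$, orthogonal to those polynomials in the weighted space. Along a subsequence $W\varphi_n$ converges, so (\ref{peetre}) makes this subsequence Cauchy. Its limit has unit norm, is orthogonal to the polynomials, and has $K=0$ by Fatou's lemma. This contradiction proves (\ref{coer}).

Since $\chi$ is orthogonal to $1,v,v^2$, we have $|\langle\chi,\varphi\rangle|\le A\|\varphi-P\|_{1/2}$. So (\ref{coer}) implies $f(\alpha)\le A\alpha^3$ for large $\alpha$, and (\ref{liminf}) shows that $B<\infty$.

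It remains to show that the upper limit is at most $B$. Take a sequence of $\alpha$ that realizes it. By (\ref{f}), we can choose $\varphi_\alpha$ with
\[
\alpha^3{\cal E}_\alpha[\varphi_\alpha]=1,\qquad \langle\chi,\varphi_\alpha\rangle^2=f(\alpha)/\alpha^3+o(1).
\]
These functions need not be smooth. For $0<a<1$, we smooth them by
\[
(U_a\varphi)(v)=\int\varphi\big(av+z\sqrt{(1-a^2)/3}\,\big)M(z)\,dz .
\]
In the sum $\Phi$, this operation replaces $\rho$ by $a\rho$ and $u$ by $au+z\sqrt{(1-a^2)/3}$, and leaves the angles unchanged. The second replacement preserves the Gaussian law of $u$. Jensen's inequality and rescaling of $\rho$ in (\ref{D}) therefore give
\begin{equation}
{\cal E}_\alpha[U_a\varphi]\le a^{-3-2/\alpha}{\cal E}_\alpha[\varphi].
\label{smooth}
\end{equation}

Smoothing changes the overlap with $\chi$ only slightly. We have $\langle\chi,U_a\varphi\rangle=-\frac12a^3\int\varphi M_a'''dv$, where $M_a$ is the centered Gaussian density of variance $(1+2a^2)/3$. As $a\to1$, the function $a^3M_a'''$ tends to $M'''$ in the norm dual to $\|\cdot\|_{1/2}$. Both functions annihilate polynomials of degree at most two. By (\ref{coer}), uniformly for large $\alpha$,
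\[
|\langle\chi,U_a\varphi_\alpha-\varphi_\alpha\rangle|\le\omega(a),\qquad \omega(a)\to0\ \mbox{ as }a\to1 .
\]

Now fix $a$. The Cauchy--Schwarz inequality bounds each derivative of $U_a\varphi$ by $\|\varphi\|_\sigma e^{\beta v^2}$ times a polynomial, where
\[
\beta=\frac{(1+\sigma)a^2}{4-\frac23(1+\sigma)(1-a^2)} .
\]
Choose $\sigma$ so small that $\beta<1/4$. Subtract from $\varphi_\alpha$ the polynomial given by (\ref{coer}). Then a subsequence of $U_a\varphi_\alpha$ converges locally in $C^3$ to some $\psi\in{\cal T}$. The overlaps with $\chi$ converge by domination.

Fatou's lemma, together with (\ref{div}) and (\ref{smooth}), gives ${\cal E}_\infty[\psi]\le a^{-3}$. By (\ref{B}), $\langle\chi,\psi\rangle^2\le B{\cal E}_\infty[\psi]$. Therefore
\[
\limsup_{\alpha\to\infty}\sqrt{f(\alpha)/\alpha^3}\le\sqrt{Ba^{-3}}+\omega(a).
\]
Letting $a\to1$ and using (\ref{liminf}) completes the proof of (II).

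The same proof applies to point particles with nearest-neighbor potential $r^{-n}$ as $n\to\infty$. This potential is homogeneous of degree $\alpha=-n$, and it rescales to $(1-\xi/n)^{-n}$. In (\ref{Ga}), only the sign of the integrand changes. For $n\ge8$, the majorant $e^{\xi/2}$ is replaced by $2(1+|\xi|/8)^{-8}$, which suffices for all the tail estimates. Hence $\kappa\simeq Bn^3T^{1/2+1/n}/p$, with the same constant $B$.

The size of $B$ can be estimated without adjustable parameters. The trial functions proportional to $\chi$ give the first Chapman--Enskog approximation,
\[
B\ge B_1=\frac{12}{\Gamma(9/2)\,\Pi Y},\qquad Y(\theta)=(v_1-v_3)\int G^2d\zeta\quad\mbox{at }\rho=\sqrt2 .
\]
A coarse trapezoidal evaluation by hand, with unit steps in $\tau$ and $\zeta$, gives $Y(\pi/6)\approx0.74$ and $Y(\pi/12)=Y(\pi/4)\approx0.20$. Taking $Y=0$ at the endpoints gives $B_1\approx3.6$. This number has no rigorous error bound and is not used in the proofs.

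For comparison, the fit of Ref.~\cite{GS16} corresponds to $f/\alpha^3\approx1.7$ at $\alpha=2$ and $f/\alpha^3\approx3.3$ at $\alpha=6$. Those simulations were made at finite density, so the comparison is only indicative. It suggests that the exponent $3.6$ reflects the approach of $f/\alpha^3$ to its limit from below. By (\ref{cubic}), no exponent other than three can hold asymptotically.

Thus, within kinetic theory, triple collisions give a finite HCC and exponential decay of the flux correlation for every $\alpha\ge2$. For stiff particles the saturation value is
\[
\kappa\simeq B\,\alpha^3\,T^{1/2-1/\alpha}/p .
\]
A nonzero collision time alone does not account for this value. What matters is the variation of $F/V$ during the collision, which measures the departure from the Toda chain. The Boltzmann equation omits the long-wave correlations that are expected to restore the growth of the HCC in very long chains. The heuristic argument of Ref.~\cite{LLP} places this crossover at the cube of the mean free path, which here means a number of particles proportional to $\alpha^9/\varepsilon^3$. If that argument applies, it would explain why no renewed growth was seen in \cite{GS16}. The thermodynamic limit at fixed density is not settled here.

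\end{document}
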